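\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
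\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Perf}{\mathrm{Perf}}\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\td}{\mathrm{td}}
\newcommand{\chav}{\mathrm{ch}^{\mathrm{av}}}
\newcommand{\chpar}{\mathrm{ch}^{\mathrm{par}}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Bridgeland stability for parabolic sheaves]{Bridgeland stability for parabolic sheaves and Donaldson--Thomas invariants of log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Bridgeland stability conditions on the infinite root stack of every smooth complex projective variety with a simple normal crossings divisor, that is, on the derived category of parabolic sheaves with rational weights. This solves a problem posed by Scherotzke, Sibilla and Talpo. The central charge is an average over the weights. It can be replaced by the one given by the parabolic Chern character if the components of the divisor are semiample, but not if one of them fails to be nef. We obtain proper moduli spaces of semistable parabolic complexes, and higher rank Donaldson--Thomas invariants of log Calabi--Yau threefolds with semiample boundary components.
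\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is stability in the derived category of parabolic sheaves. Scherotzke, Sibilla and Talpo described this category through an infinite semi-orthogonal decomposition, and proposed it as a home for logarithmic Donaldson--Thomas (DT) theory \cite[Section 1.3]{SST}. The problem they singled out was to equip it with Bridgeland stability conditions. Our main result does this for all projective simple normal crossings pairs, in all dimensions. We then take two further steps:
\begin{itemize}
\item we show that semistable parabolic complexes have proper moduli spaces, which for generic phases do not depend on a bound for the denominators of the weights;
\item for log Calabi--Yau threefolds with semiample boundary components, we construct deformation invariant virtual classes on these spaces, in any non-zero rank, provided that semistable objects are stable.
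\end{itemize}

\subsection{Parabolic sheaves and stability conditions}
Parabolic bundles were introduced together with a notion of stability, by Mehta and Seshadri \cite{MS}. Maruyama and Yokogawa \cite{MY} extended this notion to higher dimensions by averaging Hilbert polynomials over the weights, and Talpo \cite{Ta} carried it over to log schemes. These theories concern sheaves. To pass to complexes we need two ingredients, which we recall first.

\subsubsection*{\textbf{Infinite root stacks}}
Let $X$ be a smooth projective variety and $D=D_1+\dots+D_N$ a simple normal crossings divisor. The root stacks $X_r=\sqrt[r]{(X,D)}$ form an inverse system. Sheaves on its limit $X_\infty=\sqrt[\infty]{(X,D)}$ are parabolic sheaves with rational weights \cite{BV,TV}, and $\Perf(X_\infty)$ is the union of the categories $\Perf(X_r)$. We call its objects \emph{parabolic complexes}. A parabolic complex $E$ has \emph{terms} $E_\alpha\in\Db(X)$, indexed by $\alpha\in\square:=[0,1)^N$. For a parabolic bundle these are the steps of the parabolic filtration. We set
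$$
\chav(E):=\int_\square\ch(E_\alpha)\,d\alpha\ \in N^*(X)_\bQ ,
$$
where $N^*(X)$ is the ring of cycles modulo numerical equivalence.

\subsubsection*{\textbf{Stability conditions at large volume}}
A stability condition \cite{Br} consists of a central charge $Z$ and a slicing, which assigns to each $\phi\in\bR$ the category of semistable objects of phase $\phi$. Every object is required to have a finite Harder--Narasimhan (HN) filtration. Chunyi Li \cite{Li} recently proved that every smooth projective variety has stability conditions. For an embedding $X\subset\bP^m$ with hyperplane class $H$, his construction gives slicings $\cP_a$ of $\Db(X)$ attached to the polarizations $aH$, $a\gg0$. We say that a stability condition on $\Perf(X_\infty)$ is \emph{controlled by $\cP_a$} if the terms of every semistable object of phase $\phi$ lie in $\cP_a[\phi-\frac1{10},\phi+\frac1{10}]$.

\subsubsection*{\textbf{The main theorem}}
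Fix $\gamma\in N^*(X)_\bR$ with constant term $1$, for instance $e^{-B}$ or $e^{-B}\sqrt{\td(X)}$, and put $Z_a(x):=-\int_Xe^{-iaH}\gamma\, x$.

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
For all $a\gg0$ there is a unique stability condition on $\Perf(X_\infty)$ that has central charge $Z=Z_a\circ\chav$ and is controlled by $\cP_a$. It has the following properties.
\begin{enumerate}
\item For every $r$, the HN factors of an object of $\Perf(X_r)$ lie in $\Perf(X_r)$.
\item There is a constant $C$ such that $\int_\square\|\ch(E_\alpha)\|\,d\alpha\le C|Z(E)|$ for all semistable $E$.
\item Zero-dimensional parabolic sheaves are semistable of phase $1$, and the skyscraper sheaves of points of $X\setminus D$ are stable.
\end{enumerate}
\end{mainthm}

Property (2) is the support property, with a constant that does not depend on the denominators of the weights. It implies that the restriction to each $X_r$ is locally finite. On $X_\infty$ itself local finiteness is incompatible with (3), since the fiber over a point of $D$ has infinite length. For a curve and $\gamma=1$, the phase of $Z(E)$ records the parabolic slope of Mehta and Seshadri.

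Stability conditions on the individual stacks $X_r$ would not be enough for Theorem \ref{A}. One value of $a$ has to work for all $r$, and a semistable object has to remain semistable when further roots are extracted. For the first point we glue t-structures along a semi-orthogonal decomposition in which the errors do not grow with $r$, and then adjust them to the central charge. For the second we show that an HN filtration cannot jump at a new weight, because the boundary objects on the two sides of that weight have the same phases.

\subsection{The parabolic Chern character}
It may seem more natural to use the parabolic Chern character $\chpar$ of Iyer and Simpson \cite{IS}, recalled in \eqref{eq:chpar}. For this charge the finiteness of HN filtrations depends on the positivity of the boundary.

\begin{mainthm}[Theorems \ref{thm:semiample} and \ref{thm:nonnef}]\label{B}
Let $a\gg0$. If every $D_i$ is semiample, then Theorem \ref{A} also holds for $Z=Z_a\circ\chpar$. If some $D_i$ is not nef, then no stability condition on $\Perf(X_\infty)$ with this central charge is controlled by $\cP_a$.
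\end{mainthm}

The averaged charge, on the other hand, requires neither positivity nor smoothness. In Theorem \ref{thm:singular} we construct stability conditions for any projective scheme whose log structure is given by finitely many line bundles with sections. This includes the special fibers of simple normal crossings degenerations.

\subsection{Moduli spaces and DT invariants}
The \emph{type} of a parabolic complex $E$ is the step function $\alpha\mapsto\ch(E_\alpha)$ on $\square$. We call a phase $\phi$ \emph{generic} if no semistable parabolic complex of phase $\phi$ has rank zero. For very general parameters, the phase of every semistable object of non-zero rank is generic (Remark \ref{rem:generic}).

\begin{mainthm}[Theorem \ref{thm:moduli}]\label{C}
Consider a stability condition given by Theorem \ref{A} or \ref{B}. For every $r$, the semistable objects of $\Perf(X_r)$ of type $v$ and phase $\phi$ form an algebraic stack of finite type with a proper good moduli space. If $\phi$ is generic, this stack is the same for all $r$ that clear the denominators of the jumps of $v$.
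\end{mainthm}

\begin{maincor}[Corollary \ref{cor:dt} and Proposition \ref{prop:def}]\label{D}
Let $X$ be a threefold. Assume that $D\neq0$, that the $D_i$ are semiample and that $-(K_X+D)$ is base point free. Use the stability condition of Theorem \ref{B}, with $a\gg0$. If $\phi$ is generic and all semistable objects of type $v$ and phase $\phi$ are stable, then their moduli space is a proper algebraic space with a virtual fundamental class. This class is independent of $r$ and invariant under deformations of $(X,D)$ that preserve the assumptions.
\end{maincor}

This applies to a Fano threefold with a smooth anticanonical divisor, to $\bP^3$ with its toric boundary, and to a K3 fibration over $\bP^1$ with an anticanonical fiber.

\subsection{Towards degeneration formulas}
One aim of logarithmic DT theory is a degeneration formula. We do not prove one, and we do not compare our invariants with the rank one theory that Maulik and Ranganathan \cite{MR} define by means of expansions. A framework for sheaves on expansions and root stacks is developed in \cite{DHKMS}, where the lack of a higher rank theory is pointed out. Two narrower questions are also left open: Theorem \ref{B} for nef divisors that are not semiample, and Theorem \ref{A} for normal crossings divisors that are not simple.

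\subsection{Relation to earlier work}
\begin{itemize}[leftmargin=*]
\item It is reported in \cite{SST} that the gluing method of Collins and Polishchuk \cite{CP} yields stability conditions on $X_\infty$ in some cases, including many toric pairs. Stability conditions on a fixed root stack of a surface were constructed by Liu and Shen \cite{LS}; see \cite{LR,JK} for other stacky surfaces.
\item Our input on $X$ is Li's theorem, in the form given by Li, Liu, Liu, Macr\`i, Perry, Stellari and Zhao \cite{LLL}. The existence of moduli spaces rests on their mass--Hom bound and on a theorem of Halpern-Leistner and Robotis \cite{HLR}.
\item Zhirui Li \cite{ZLi} constructs stability conditions on twisted derived categories by first building an approximate slicing and then correcting it, following \cite[Section 7]{Br}. We use the same plan on each $X_r$. Proposition \ref{prop:straighten} and Proposition \ref{prop:volume}(1) are versions of his two tools. Exact large volume charges on threefolds with trivial canonical bundle are obtained in \cite{OAI}.
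\item The decomposition of Section \ref{sec:sod} is a variant of those in \cite{IU,BLS,SST}.
\end{itemize}

\subsection*{Conventions}
We work over $\bC$. Functors are derived, and $\Db$ denotes the bounded derived category of coherent sheaves. A complex number has \emph{phase} $\phi$ if it lies in $\bR_{>0}e^{i\pi\phi}$. We order $\bR^N$ componentwise. We fix a norm on $N^*(X)_\bR$ and put $\eps:=1/100$.

\section{Preliminaries}

\subsection{Root stacks and parabolic complexes}
Let $X$ be a smooth connected projective variety of dimension $n$, and $D=D_1+\dots+D_N$ a simple normal crossings divisor. The $D_i$ are smooth and non-empty, but may be disconnected. We write $D_I=\bigcap_{i\in I}D_i$, with $D_\varnothing=X$.

A \emph{level} is a vector $r\in\bZ_{>0}^N$. The root stack $\pi\colon X_r\to X$ is a smooth proper Deligne--Mumford stack. It carries divisors $\fD_i$ with $r_i\fD_i=\pi^*D_i$, and we put $L_i=\cO(\fD_i)$. Let $\Lambda_r=\prod_i\frac1{r_i}\bZ$. For $\alpha\in\Lambda_r$ we write $\cO(\alpha D)=\bigotimes_iL_i^{r_i\alpha_i}$, and for $\alpha\in\bR^N$ we let $\lfloor\alpha\rfloor_r$ be the largest element of $\Lambda_r$ that is $\le\alpha$.

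If $r\mid r'$, the projection $g\colon X_{r'}\to X_r$ is flat, $g_*$ is exact, and
\begin{equation}\label{eq:floor}
g_*\cO(\alpha D)=\cO(\lfloor\alpha\rfloor_rD)\qquad(\alpha\in\Lambda_{r'}).
\end{equation}
In particular $g^*$ is fully faithful. The category $\Perf(X_\infty)$ is the union of the categories $\Perf(X_r)=\Db(X_r)$ \cite[Proposition 2.25]{SST1}. For $E\in\Perf(X_r)$ and $\alpha\in\bR^N$ we set
$$
E_\alpha:=\pi_*\big(E\otimes\cO(\lfloor\alpha\rfloor_rD)\big).
$$
By \eqref{eq:floor} this does not change when $E$ is pulled back to a higher level. There are natural maps $E_\alpha\to E_\beta$ for $\alpha\le\beta$, and $E_{\alpha+e_i}=E_\alpha(D_i)$. The \emph{terms} of $E$ are the $E_\alpha$ with $\alpha\in\square$. They are constant on the cells $\{\alpha:\lfloor\alpha\rfloor_r=\beta\}$, and they all have the same rank $\rk E$. If all terms vanish then $E=0$, because the $\cO(\alpha D)$ realize all characters of the stabilizers.

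Following the formula of Iyer and Simpson \cite{IS}, we define
\begin{equation}\label{eq:chpar}
\chpar(E):=\theta_D^{-1}\int_\square e^{-\alpha D}\ch(E_\alpha)\,d\alpha,\qquad\theta_D:=\int_\square e^{-\alpha D}d\alpha ,
\end{equation}
where $\alpha D=\sum\alpha_iD_i$. The first integrand is $\bZ^N$-periodic, so
\begin{equation}\label{eq:twist}
\chpar(E\otimes\cO(\beta D))=e^{\beta D}\chpar(E).
\end{equation}
The class $\chpar(E)$ is unchanged if we add components to $D$ and pull $E$ back to the new root stack.

\subsection{Slicings}
A \emph{stability condition} is a pair $(Z,\cP)$ as in \cite[Definition 1.1]{Br}; support properties will be stated explicitly. We write $\phi_\cP^\pm(E)$ for the largest and smallest phases of the HN factors of $E$. A vector bundle $V$ \emph{moves phases by at most $\delta$} if $\cP(\phi)\otimes V\subset\cP[\phi-\delta,\phi+\delta]$ for all $\phi$.

\begin{lemma}[{\cite[Lemmas 6.1 and 6.4]{Br}}]\label{lem:unique}
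Let $(Z,\cP)$ and $(Z,\cQ)$ be stability conditions with the same central charge. If there is $\delta<1$ with $\cQ(\phi)\subset\cP[\phi-\delta,\phi+\delta]$ for all $\phi$, then $\cP=\cQ$.
\end{lemma}

In the next two lemmas $Y$ is a smooth projective variety or one of its finite root stacks. The first is a form of \cite[Theorem 2.1.2]{Po}.

\begin{lemma}\label{lem:restrict}
Let $j\colon Y'\to Y$ be a closed embedding and $\cP$ a slicing of $\Db(Y)$. Assume that $j_*\cO_{Y'}$ has a finite resolution $\cdots\to V_2\to V_1\to\cO_Y$ by vector bundles that move phases by at most $1$. Then the categories $j_*^{-1}\cP(\phi)$ form a slicing of $\Db(Y')$, called the restriction of $\cP$.
\end{lemma}
\begin{proof}
The resolution shows that $j_*j^*\cP(>\phi)\subset\cP(>\phi)$. Consider the t-structures on $\Qcoh(Y)$ and $\Qcoh(Y')$ whose aisles are generated under colimits and extensions by $\cP(>\phi)$ and $j^*\cP(>\phi)$. The functor $j_*$ preserves aisles by the above inclusion, and their right orthogonals by adjunction. So it commutes with truncations. It is conservative and detects bounded coherent complexes. Hence the t-structures on $\Qcoh(Y')$ restrict to $\Db(Y')$, and their truncations lift the HN filtration of $j_*E$ for every $E$.
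\end{proof}

The conclusion of part (2) below is called the Bayer property in \cite{Li}.

\begin{lemma}\label{lem:sections}
Let $\cQ$ be a slicing of $\Db(Y)$, and $L$ a line bundle such that $L^{\pm1}$ move phases by at most $\delta<1$.
\begin{enumerate}
\item Let $A\to E\to B$ be a triangle with $A\in\cQ(\ge\phi)$ and $B\in\cQ(\le\phi)$. A section of $L$ that acts as zero on $E$ acts as zero on $A$ and $B$.
\item Let $M_0,\dots,M_p$ be line bundles with sections that have no common zero. If tensoring with each $M_j\otimes L^{-1}$ preserves $\cQ$, then $\cQ(>\phi)\otimes L\subset\cQ(>\phi)$ for all $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $A\to A\otimes L$ lifts to a map $A\to B\otimes L[-1]$, and the map $B\to B\otimes L$ factors through a map $A[1]\to B\otimes L$. Both vanish for reasons of phase.

(2) By the Koszul complex, $E\otimes L$ is an iterated extension of objects $E\otimes L\otimes(M_{j_1}\otimes\dots\otimes M_{j_q})^{-1}[q-1]$ with $q\ge1$. Such an object has the same $\phi^-_\cQ$ as $E\otimes L^{1-q}[q-1]$, and this is at least $\phi^-_\cQ(E)$.
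\end{proof}

\subsection{Adjusting t-structures to a central charge}
A \emph{phase filtration} of a triangulated category $\cC$ is a family of t-structures $(\cC_{>\phi},\cC_{\le\phi})_{\phi\in\bR}$, where $\cC_{\le\phi}=\cC_{>\phi}^\perp$, such that $\cC_{>\phi}$ decreases with $\phi$ and $\cC_{>\phi+1}=\cC_{>\phi}[1]$. We put $\cC(s,t]=\cC_{>s}\cap\cC_{\le t}$. The filtration is \emph{bounded} if every object lies in some $\cC(s,t]$. The following is a variant of \cite[Section 7]{Br} and of the calibration theorem of \cite{ZLi}.

\begin{proposition}\label{prop:straighten}
Let $\cC$ have a bounded phase filtration. Let $v\colon K_0(\cC)\to\Lambda$ be a homomorphism to a lattice of finite rank, and let $Z\colon K_0(\cC)\to\bC$ factor through $v$. Let $0<\delta\le\frac1{20}$. Assume that for every non-zero $E\in\cC(s,t]$ with $t-s\le\frac12$, the number $Z(E)$ has phase in $(s-\delta,t+\delta)$ and $\|v(E)\|\le C|Z(E)|$, where $C$ is a constant. Then there is a stability condition $(Z,\cQ)$ with
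$$
\cQ(>\phi)\subset\cC_{>\phi-\delta},\qquad\cQ(\le\phi)\subset\cC_{\le\phi+\delta}.
$$
\end{proposition}
\begin{proof}
\textbf{Step 1: t-structures.} Fix $\psi\in\bR$. Write $e^{-i\pi\psi}Z=h+if_\psi$ with $h,f_\psi$ real. Consider the heart $\cA_\psi=\cC(\psi-\frac12,\psi+\frac12]$ and its subcategory $\cN=\cC(\psi-\delta,\psi+\delta]$. Let $\cT_\psi\subset\cA_\psi$ consist of the objects whose non-zero quotients all have $f_\psi>0$, and $\cF_\psi$ of those whose subobjects all have $f_\psi\le0$. Both are closed under extensions, and $\Hom(\cT_\psi,\cF_\psi)=0$.

By assumption $f_\psi$ is positive on the non-zero objects of $\cC(\psi+\delta,\psi+\frac12]$ and negative on those of $\cC(\psi-\frac12,\psi-\delta]$. These two categories therefore lie in $\cT_\psi$ and $\cF_\psi$ respectively. To see that $(\cT_\psi,\cF_\psi)$ is a torsion pair, it remains to decompose an object $E\in\cN$.

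Call a subobject $S\subset E$ \emph{strict} if $S$ and $E/S$ lie in $\cN$. Given any subobject $S$, let $S'\subset S$ be its truncation in $\cC_{>\psi-\delta}$. Let $S''\subset E$ be the preimage of the truncation of $E/S'$ in $\cC_{>\psi+\delta}$. Then $S''$ is strict, and $f_\psi(S'')>f_\psi(S)$ unless $S=S'=S''$. On non-zero objects of $\cN$ the additive function $h$ is positive and bounds $\|v\|$ up to a constant. So the strict subobjects of $E$ have finitely many classes in $\Lambda$. It follows that $f_\psi$ attains a maximum on the subobjects of $E$, and that every maximizer is strict.

Choose a maximizer $S$ with $h(S)$ minimal. Then $E/S\in\cF_\psi$. Suppose that $S/K$ is a non-zero quotient with $f_\psi(S/K)\le0$. Then $K$ is a maximizer, hence strict. As a quotient of $S$ and a subobject of $E/K$, the object $S/K$ lies in $\cN$. This gives $h(K)<h(S)$, a contradiction. So $S\in\cT_\psi$.

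Tilting at $(\cT_\psi,\cF_\psi)$ gives a t-structure $(\cQ_{>\psi},\cQ_{\le\psi})$ with $\cQ_{>\psi+1}=\cQ_{>\psi}[1]$ and
$$
\cC_{>\psi+\delta}\subset\cQ_{>\psi}\subset\cC_{>\psi-\delta},\qquad\cC_{\le\psi-\delta}\subset\cQ_{\le\psi}\subset\cC_{\le\psi+\delta}.
$$

\textbf{Step 2: monotonicity.} Let $\psi<\psi'$, $E\in\cQ_{>\psi'}$ and $F\in\cQ_{\le\psi}$. We claim that $\Hom(E,F)=0$. This is clear if $\psi'-\psi\ge2\delta$. Otherwise we replace $E$ by its truncation in $\cC_{\le\psi'+\delta}$, and $F$ by its truncation in $\cC_{>\psi-\delta}$. These still lie in $\cQ_{>\psi'}$ and $\cQ_{\le\psi}$, and every map $E\to F$ factors through them. Now $E,F\in\cA_\psi$.

Let $G$ and $K$ be the image and the kernel of a non-zero map $E\to F$. Then $G\in\cC(\psi'-\delta,\psi+\delta]$ and $f_\psi(G)\le0$. Since $K[1]\in\cC_{>\psi+1/2}\subset\cQ_{>\psi'}$, we also have $G\in\cQ_{>\psi'}\cap\cA_{\psi'}=\cT_{\psi'}$, so $f_{\psi'}(G)>0$. The phase of $Z(G)$ lies in $(\psi'-2\delta,\psi+2\delta)$, and is both $\le\psi$ and $>\psi'$. This is absurd.

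\textbf{Step 3: finiteness.} We now have a bounded phase filtration $\cQ$. Let $\psi'-\psi\le\frac14$. A non-zero $E\in\cQ(\psi,\psi']$ lies in $\cC(\psi-\delta,\psi'+\delta]$, hence in $\cT_\psi\cap\cF_{\psi'}$. So $Z(E)$ has phase in $(\psi,\psi']$. Moreover $|Z(E)|$ is bounded below by a positive constant, because $v(E)\ne0$. Thus, if we truncate $E$ along finite subdivisions of $(\psi,\psi']$, the number of non-zero pieces stays bounded.

Take a subdivision for which this number is maximal. For every $t$, each non-zero piece $G$ lies in $\cQ_{>t}$ or in $\cQ_{\le t}$. If $\phi$ is the phase of $Z(G)$, it follows that
$$
G\in\cQ(\phi):=\cQ_{\le\phi}\cap\bigcap_{t<\phi}\cQ_{>t}.
$$
So these categories form a slicing, and non-zero objects of $\cQ(\phi)$ have charge of phase $\phi$.
\end{proof}

\subsection{Stability conditions at large volume}\label{sec:volume}
We use the following facts from \cite{Li} and \cite[Section 4, Theorems 1.3, 5.6 and 6.2]{LLL}. Let $A$ be the $m$-th power of an elliptic curve, and $f\colon A\to\bP^m$ its quotient by $(\bZ/2)^m\rtimes\mathfrak S_m$.
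\begin{itemize}[leftmargin=*]
\item There is a continuous family of stability conditions $\tau_{a,b}$ on $A$, for $a>0$ and $b\in\bR$, with the support property and with central charges $-\int_Ae^{-(b+ia)f^*H}\ch$. Tensoring with $f^*\cO(1)$ takes $\tau_{a,b}$ to $\tau_{a,b+1}$. The slicing and the charge of $\tau_{k^2a,k^2b}$ are obtained from those of $\tau_{a,b}$ by taking preimages under, and composing with, the push-forward $[k]_*$ along multiplication by $k$.
\item Let $\iota\colon X\to\bP^m$ be an embedding and $a\gg0$. The objects $M$ such that $f^*\iota_*M$ is $\tau_{a,0}$-semistable of phase $\phi$ define a slicing $\cP_a$ of $\Db(X)$. With the charge $W_a(M)=-\int_{\bP^m}e^{-iaH}\ch(\iota_*M)$ it forms a locally finite stability condition, for which skyscraper sheaves are stable of phase $1$.
\item (\emph{Mass--Hom bound.}) For each such $a$ and each $G\in\Db(X)$ there is a constant $C_G$ with $\dim\Hom(G,M)\le C_G|W_a(M)|$ for all $\cP_a$-semistable $M$.
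\end{itemize}

Below, $o(1)$ denotes a quantity that tends to $0$ as $a\to\infty$, uniformly in $\phi$ and in $0\ne M\in\cP_a(\phi)$.

\begin{proposition}\label{prop:volume}
\mbox{}
\begin{enumerate}
\item A vector bundle $V$ on $X$ moves the phases of $\cP_a$ by at most $o(1)$. This is uniform for $V$ in a bounded family.
\item For $x\in N^*(X)_\bR$ with constant term $x_0$ we have
$$
-\int_Xe^{-iaH}x\,\ch(M)=(x_0+o(1))\,W_a(M).
$$
This is uniform for $x$ in a bounded set.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $j\in\bZ$ and put $k=\lfloor\sqrt a\rfloor$. The functor $[k]_*f^*\iota_*$ takes $\cP_a$ to the slicing of $\tau_{a/k^2,0}$, and takes $M(j)$ to a $\tau_{a/k^2,j/k^2}$-semistable object of phase $\phi$. Both parameters tend to $(1,0)$. By continuity and the support property near $\tau_{1,0}$, the bundle $\cO(j)$ moves phases by at most $o(1)$, and
\begin{equation}\label{eq:ratio}
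W_a(M(j))=(1+o(1))W_a(M).
\end{equation}

(1) Resolve $V$ by bundles $V_p=\cO(-j_p)^{\oplus b_p}$, $p\ge0$. Since $\Ext^{n+1}$ vanishes between sheaves on $X$, the bundle $V$ is a direct summand of the complex $V_n\to\dots\to V_0$. Hence $\phi^-(M\otimes V)\ge\phi-o(1)$. The same bound for $V^\vee$ gives $\phi^+(M\otimes V)\le\phi+o(1)$ by adjunction. In a bounded family the $j_p$ can be chosen uniformly.

(2) For a non-zero bundle $V$ put $\rho(V)=W_a(M\otimes V)/W_a(M)$. By (1) the argument of $\rho(V)$ is $o(1)$. Summing \eqref{eq:ratio} over the HN factors of $M\otimes V$ gives $\rho(V(j))=(1+o(1))\rho(V)$. If $V$ is globally generated and $\ell>n$, then $V^{\oplus\ell}$ has a trivial subbundle whose quotient $V'$ is locally free of rank $n$. So
$$
\ell\rho(V)=\ell\rk V-n+\rho(V').
$$
As $\ell$ is arbitrary, $\operatorname{Re}\rho(V)\ge\rk V-o(1)$. By twisting, this holds for every $V$. Applied to the kernel of a surjection $\cO(-j)^{\oplus b}\to V$, it gives the opposite inequality. Thus $\rho(V)=\rk V+o(1)$. To conclude, note that Chern characters of bundles span $N^*(X)_\bR$, and that $W_a(M)=-\int_Xe^{-iaH}\td(N_{X/\bP^m})^{-1}\ch(M)$.
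\end{proof}

\section{Stability conditions on infinite root stacks}

We first construct a stability condition on each finite root stack, with estimates that are independent of the level. In Section \ref{sec:descent} we give a criterion for these stability conditions to be compatible with pull-back. We then apply it to the two central charges.

\subsection{A semi-orthogonal decomposition}\label{sec:sod}
Fix a level $r$. Let $\alpha\in\Lambda_r\cap\square$ and $I=\{i:\alpha_i\ne0\}$. Let $j\colon Y_\alpha\to X_r$ be the intersection of the effective Cartier divisors $r_i(1-\alpha_i)\fD_i$ for $i\in I$. It has a flat projection $q\colon Y_\alpha\to D_I$. We define
$$
\Delta_\alpha\colon\Db(D_I)\to\Perf(X_r),\qquad\Delta_\alpha(M)=j_*q^*M\otimes\cO(-\alpha D).
$$
In particular $\Delta_0=\pi^*$. This functor has the right adjoint $R_\alpha(E)=q_*j^!(E\otimes\cO(\alpha D))$. Let $\iota_I\colon D_I\to X$ be the inclusion. For $J\subset I$, let $\alpha^J$ be obtained from $\alpha$ by setting the coordinates in $J$ to zero.

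\begin{proposition}\label{prop:sod}
\mbox{}
\begin{enumerate}
\item For $\beta\in\square$, the term $\Delta_\alpha(M)_\beta$ is $\iota_{I*}M$ if $\beta\ge\alpha$, and is zero otherwise.
\item The object $\iota_{I*}R_\alpha(E)$ is the total fiber of a cube with vertices $E_{\alpha^J}(\sum_{i\in J}D_i)$, $J\subset I$, whose initial vertex is $E_\alpha$.
\item The functors $\Delta_\alpha$ are fully faithful, their images generate $\Perf(X_r)$, and we have $\Hom(\Delta_\alpha M,\Delta_\beta M')=0$ unless $\alpha\ge\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $\beta\in\Lambda_r$. By \eqref{eq:floor} and the Koszul resolution of $Y_\alpha$, the push-forward of $\cO_{Y_\alpha}((\beta-\alpha)D)$ to $X$ is
$$
\bigotimes_{i\in I}\big[\cO(-D_i)\to\cO(\lfloor\beta_i-\alpha_i\rfloor D_i)\big].
$$
This is $\cO_{D_I}$ if $\beta\ge\alpha$, and zero otherwise. Now use the projection formula for $q$.

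(2) The dual Koszul complex gives a cube with vertices $E_{\alpha+\sum_{i\in J}(1-\alpha_i)e_i}$, and these are the objects listed.

(3) If $\alpha\not\ge\beta$, then by (1) all vertices of the cube for $R_\alpha\Delta_\beta M'$ vanish. If $\alpha=\beta$, only the initial vertex survives, and the unit $M\to R_\alpha\Delta_\alpha M$ is an isomorphism. So the images form a semi-orthogonal collection of right admissible subcategories. If all $R_\alpha(E)$ vanish, then all terms of $E$ vanish, by (2) and induction on $|I|$. This proves generation.
\end{proof}

\begin{remark}
By flat base change the functors $\Delta_\alpha$ commute with all pull-backs between root stacks. They therefore give a semi-orthogonal decomposition of $\Perf(X_\infty)$ indexed by $\bQ^N\cap\square$. Its factors are equivalent to those of \cite[Theorem A]{SST}, but it does not involve the choice of a cofinal tower of levels.
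\end{remark}

\subsection{Finite root stacks}
Let $\cP$ be a slicing of $\Db(X)$, and let $Z_\alpha\colon N^*(X)_\bR\to\bC$ be linear maps that depend continuously on $\alpha\in[0,1]^N$. We write $Z_\alpha(M)$ for $Z_\alpha(\ch M)$, and we assume the following.
\begin{itemize}
\item[(H1)] Each $\cO(\pm D_i)$ moves the phases of $\cP$ by at most $\eps/N$.
\item[(H2)] There is a constant $C$ such that, for all $\alpha$ and all non-zero $M\in\cP(\phi)$, the number $Z_\alpha(M)$ has phase in $[\phi-\eps,\phi+\eps]$ and $\|\ch M\|\le C|Z_\alpha(M)|$.
\end{itemize}
For a parabolic complex $E$ we put
$$
Z(E)=\int_\square Z_\alpha(E_\alpha)\,d\alpha,\qquad\phi^+(E)=\max_{\alpha\in\square}\phi^+_\cP(E_\alpha),\qquad\phi^-(E)=\min_{\alpha\in\square}\phi^-_\cP(E_\alpha),
$$
where zero terms are ignored. For $M\in\Db(X)$ let $\mu(M)$ be the sum of the norms $\|\ch M'\|$ over the HN factors $M'$ of $M$.

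\begin{definition}
A phase filtration of $\Perf(X_r)$ or $\Perf(X_\infty)$ is \emph{$\eta$-close} if $\phi^-\ge\phi-\eta$ on $\cC_{>\phi}$ and $\phi^+\le\phi+\eta$ on $\cC_{\le\phi}$, for all $\phi$. For a slicing, this means that the terms of semistable objects of phase $\phi$ lie in $\cP[\phi-\eta,\phi+\eta]$.
\end{definition}

\begin{lemma}\label{lem:close}
Consider an $\eta$-close phase filtration with $\eta<\frac12$. Let $A\to E\to B$ be the truncation triangle of $E$ at $\phi$.
\begin{enumerate}
\item If a term $E_\alpha$ vanishes, then $A_\alpha=B_\alpha=0$.
\item If $\phi^-(E)>\phi+\eta$ then $B=0$. If $\phi^+(E)<\phi-\eta$ then $A=0$.
\end{enumerate}
In particular the filtration is bounded. If it comes from a slicing $\cQ$, then $|\phi^\pm_\cQ-\phi^\pm|\le\eta$. There is at most one $\eta$-close stability condition with a given central charge.
\end{lemma}
\begin{proof}
The term $B_\alpha$ lies in $\cP(\le\phi+\eta)$. It is an extension of $E_\alpha$ and $A_\alpha[1]$, and $A_\alpha[1]\in\cP(>\phi+\eta)$. So $B_\alpha=0$ whenever $E_\alpha\in\cP(>\phi+\eta)$. Dually, $A_\alpha=0$ whenever $E_\alpha\in\cP(<\phi-\eta)$. This gives (1) and (2). Uniqueness follows from Lemma \ref{lem:unique}.
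\end{proof}

\begin{proposition}\label{prop:finite}
For every level $r$ there is a unique $4\eps$-close stability condition $(Z,\cQ_r)$ on $\Perf(X_r)$. There is a constant $C'$, independent of $r$, such that every semistable object $E$ satisfies
\begin{equation}\label{eq:support}
\int_\square\mu(E_\alpha)\,d\alpha\le C'|Z(E)|.
\end{equation}
\end{proposition}
\begin{proof}
By (H1) and Lemma \ref{lem:restrict}, applied to Koszul resolutions, $\cP$ restricts to a slicing $\cP_I$ of each $\Db(D_I)$. Let $\cC_{>\phi}$ be the extension closure of the categories $\Delta_\alpha\cP_I(>\phi)$, $\alpha\in\Lambda_r\cap\square$. Its right orthogonal is
$$
\cC_{\le\phi}=\{E:R_\alpha(E)\in\cP_I(\le\phi)\text{ for all }\alpha\}.
$$
To construct truncations, list the indices $\alpha$ in an order that refines the componentwise one, starting with $0$. For each $\alpha$ in turn, replace $E$ by the cone of $\Delta_\alpha((R_\alpha E)_{>\phi})\to E$. By Proposition \ref{prop:sod}(3), this puts $R_\alpha(E)$ in $\cP_I(\le\phi)$ and does not change $R_\beta(E)$ for earlier $\beta$. At the end we have a map from the original object to an object of $\cC_{\le\phi}$, with fiber in $\cC_{>\phi}$. So we have a phase filtration.

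We claim that it is $\eps$-close. By Proposition \ref{prop:sod}(1), the terms of objects of $\cC_{>\phi}$ lie in $\cP(>\phi)$. For $E\in\cC_{\le\phi}$ we show that $E_\alpha\in\cP(\le\phi+|I|\eps/N)$, by induction on $|I|$. By Proposition \ref{prop:sod}(2), $E_\alpha$ is an iterated extension of $\iota_{I*}R_\alpha(E)\in\cP(\le\phi)$ and the objects
$$
E_{\alpha^J}\Big(\sum_{i\in J}D_i\Big)[1-|J|],\qquad\varnothing\ne J\subset I .
$$
By induction and (H1), their phases are at most $\phi+(|I|-|J|)\eps/N+|J|\eps/N$. This proves the claim. The induction has only $N$ steps, whatever the level.

Let $0\ne E\in\cC(s,t]$ with $t-s\le\frac12$. Then $Z(E)$ is the integral over $\alpha$ of the sum of the numbers $Z_\alpha(M)$, where $M$ runs over the HN factors of $E_\alpha$. By (H2) these numbers have phases in $[s-2\eps,t+2\eps]$, an interval of length less than $1$. So $Z(E)$ has phase in the same interval, and $|Z(E)|$ bounds $\int_\square\mu(E_\alpha)d\alpha$ up to a constant. We can therefore apply Proposition \ref{prop:straighten}, with $\delta=3\eps$ and $v(E)=(\ch E_\alpha)_{\alpha\in\Lambda_r\cap\square}$. The resulting slicing is $4\eps$-close. For a semistable object of phase $\phi$, the numbers $Z_\alpha(M)$ have phases within $5\eps$ of $\phi$. This gives \eqref{eq:support} with $C'=C/\cos(5\pi\eps)$.
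\end{proof}

\begin{remark}\label{rem:move}
By Lemma \ref{lem:close}, a bundle on $X_r$ that changes $\phi^\pm$ by at most $\eps$ moves the phases of $\cQ_r$ by at most $9\eps$. This applies to $\pi^*V$ if $V$ moves the phases of $\cP$ by at most $\eps$. It also applies to $\cO(\beta D)$ if all $|\beta_i|\le1$, since this twist permutes the terms and tensors each of them with at most $N$ of the bundles $\cO(\pm D_i)$.
\end{remark}

\subsection{Descent of Harder--Narasimhan filtrations}\label{sec:descent}
Fix a level $r$ and an index $i$ with $r_i\ge2$, and write $\cQ=\cQ_r$. The divisor $\kappa\colon\fD_i\to X_r$ is a $\mu_{r_i}$-gerbe over a root stack of $D_i$. So $\Db(\fD_i)$ is the direct sum of its weight subcategories $\Db(\fD_i)_t$. We index them by $t\in\frac1{r_i}\bZ/\bZ$, in such a way that $\cO(-tD_i)$ has weight $t$. Accordingly there is a triangle
\begin{equation}\label{eq:gr}
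E\otimes L_i^{-1}\to E\to\bigoplus_t\gr^i_t(E),\qquad\gr^i_t(E):=\kappa_*(\kappa^*E)_t .
\end{equation}
For $\alpha\in\Lambda_r$, the object $\gr^i_t(E)_\alpha$ is the cone of $E_{\alpha-e_i/r_i}\to E_\alpha$ if $\alpha_i\equiv t$, and is zero otherwise. Thus $\gr^i_t(E)$ measures the jump of $E$ at the weight $t$. Put
$$
\cS^i_t:=\{E: E_\alpha=0\text{ for all }\alpha\in\Lambda_r\text{ with }\alpha_i\not\equiv t\}.
$$

For $E\in\cS^i_t$ the map $E\to\gr^i_t(E)$ is an isomorphism, as one sees on terms. The functor $\kappa_*$ is fully faithful on $\Db(\fD_i)_t$, because the cone of $\kappa^*\kappa_*F\to F$ is $F\otimes L_i^{-1}[2]$, which has a different weight. Hence $\cS^i_t=\kappa_*\Db(\fD_i)_t$. As $\kappa^!=\kappa^*\otimes L_i[-1]$, we obtain two adjunctions:
\begin{itemize}
\item $\gr^i_t$ is left adjoint to the inclusion of $\cS^i_t$;
\item $\gr^i_t(-)\otimes L_i[-1]$ is right adjoint to the inclusion of $\cS^i_{t-1/r_i}$.
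\end{itemize}
By Lemma \ref{lem:close}(1), the categories $\cS^i_t$ are preserved by the truncations of $\cQ$. Hence $\cQ$ restricts to a slicing of each of them.

\begin{definition}
The slicing $\cQ$ is \emph{monotone at $(i,t)$} if $(\cS^i_t\cap\cQ(>\phi))\otimes L_i\subset\cQ(>\phi)$ for all $\phi$.
\end{definition}

\begin{lemma}\label{lem:jump}
If $\cQ$ is monotone at $(i,t)$, then $\gr^i_t$ maps $\cQ(>\phi)$ to $\cQ(>\phi)$, and $\cQ(\le\phi)$ to $\cQ(\le\phi+1)$.
\end{lemma}
\begin{proof}
The inclusions of $\cS^i_t$ and $\cS^i_{t-1/r_i}$ are t-exact. So the left adjoint above preserves $\cQ(>\phi)$, and the right adjoint preserves $\cQ(\le\phi)$. Let $E\in\cQ(\le\phi)$ and $G=\gr^i_t(E)[-1]$, so that $G\otimes L_i\in\cQ(\le\phi)$. By monotonicity, the map $G_{>\phi}\to G$ vanishes after tensoring with $L_i$. Hence $G_{>\phi}=0$.
\end{proof}

\begin{proposition}\label{prop:descent}
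Let $r\mid r'$. Assume that $\cQ_{r'}$ is monotone at $(i,t)$ for all $i$ and all $t\in\frac1{r_i'}\bZ\setminus\frac1{r_i}\bZ$. Then $g^*\cQ_r(\phi)\subset\cQ_{r'}(\phi)$ for all $\phi$.
\end{proposition}
\begin{proof}
On terms, the counit $g^*g_*E\to E$ is the map $E_{\lfloor\alpha\rfloor_r}\to E_\alpha$. So $E$ comes from level $r$ if and only if $\gr^i_t(E)=0$ for all pairs $(i,t)$ in the statement. Suppose that this holds, and let $A\to E\to B$ be the truncation triangle at $\phi$. For these pairs, Lemma \ref{lem:jump} gives
$$
\gr^i_t(A)\simeq\gr^i_t(B)[-1]\in\cQ_{r'}(>\phi)\cap\cQ_{r'}(\le\phi)=0 .
$$
So $A$ and $B$ come from level $r$. Thus $\cQ_{r'}$ restricts to a $4\eps$-close stability condition on $\Perf(X_r)$ with central charge $Z$. By uniqueness this is $\cQ_r$.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{prop:constant}
Assume \textup{(H1)} and \textup{(H2)}, with $Z_\alpha$ independent of $\alpha$. Then the slicings $\cQ_r$ are compatible with all pull-backs, and their union defines a stability condition $(Z,\cQ)$ on $\Perf(X_\infty)$.
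\end{proposition}
\begin{proof}
By Proposition \ref{prop:descent}, it is enough to show that each $\cQ_r$ is monotone at $(i,t)$ for $0<t<1$. Tensoring with $L_i$ is an equivalence $\cS^i_t\to\cS^i_{t-1/r_i}$. It translates the non-zero terms of an object by $-e_i/r_i$, and they stay inside $\square$. So it preserves both $\phi^\pm$ and $Z$. The restriction of $\cQ_r$ to $\cS^i_{t-1/r_i}$ and the image of its restriction to $\cS^i_t$ thus have the same central charge, and their distance is at most $8\eps$. By Lemma \ref{lem:unique} they coincide.
\end{proof}

In particular, any stability condition on $X$ that satisfies (H1) and has the support property for $N^*(X)$ extends to $X_\infty$. We now specialize to the slicings $\cP_a$.

\begin{lemma}\label{lem:hyp}
For $a\gg0$, conditions \textup{(H1)} and \textup{(H2)} hold for $\cP=\cP_a$ and for each of the families
$$
Z_\alpha(x)=Z_a(x),\qquad Z_\alpha(x)=Z_a(\theta_D^{-1}e^{-\alpha D}x).
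$$
The associated charges are $Z_a\circ\chav$ and $Z_a\circ\chpar$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:volume} gives (H1), and shows that $Z_\alpha(M)=(1+o(1))W_a(M)$ for semistable $M$. As $x$ runs over a basis of $N^*(X)_\bR$, the linear forms $\int_Xe^{-iaH}x\cdot(-)$ span the dual of $N^*(X)_\bC$. So for fixed large $a$ the same proposition bounds $\|\ch M\|$ by a multiple of $|W_a(M)|$.
\end{proof}

\begin{theorem}\label{thm:main}
For $a\gg0$ there is a unique stability condition $(Z_a\circ\chav,\cQ)$ on $\Perf(X_\infty)$ that is controlled by $\cP_a$. It has properties \textup{(1)--(3)} of Theorem \ref{A}.
\end{theorem}
\begin{proof}
Existence and (1) follow from Lemma \ref{lem:hyp} and Proposition \ref{prop:constant}. Uniqueness is Lemma \ref{lem:close}, and (2) follows from \eqref{eq:support}.

For (3), let $S$ be a simple sheaf on $X_r$ lying over $x\in X$. Its terms are $\cO_x$ or $0$, so $S\in\cQ[1-4\eps,1+4\eps]$. The sections of $\cO(1)$ that vanish at $x$ act as zero on $S$. By Remark \ref{rem:move} and Lemma \ref{lem:sections}(1), the HN factors of $S$ are supported over $x$. Their charges are then real, so $S\in\cQ(1)$. Every zero-dimensional coherent sheaf on $X_r$ is an iterated extension of such sheaves.

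By the same lemma, a subobject and the corresponding quotient of $S$ in $\cQ(1)$ are supported over $x$. Their cohomology sheaves lie in $\cQ(1)$. The maps from the lowest and to the highest cohomology sheaf then force both objects to be sheaves. If $x\notin D$, the sheaf $S$ remains simple at all levels, so it is stable.
\end{proof}

\subsection{The parabolic Chern character}
In this section $Z=Z_a\circ\chpar$. Proposition \ref{prop:finite} still gives stability conditions $(Z,\cQ_r)$ at all finite levels. However, tensoring with $L_i$ now changes the charges of objects of $\cS^i_t$, and the direction of this change matters.

\begin{theorem}\label{thm:semiample}
Assume that every $D_i$ is semiample. For $a\gg0$ there is a unique stability condition $(Z,\cQ)$ on $\Perf(X_\infty)$ that is controlled by $\cP_a$. It has properties \textup{(1)--(3)} of Theorem \ref{A}, and
\begin{equation}\label{eq:bayer}
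\cQ(>\phi)\otimes\cO(\beta D)\subset\cQ(>\phi)\qquad\text{for all }\beta\in\bQ_{\ge0}^N.
\end{equation}
\end{theorem}
\begin{proof}
Choose $k$ such that every $|kD_i|$ is base point free. By Bertini's theorem there are $A_{i0},\dots,A_{in}\in|kD_i|$ with $\bigcap_jA_{ij}=\varnothing$, such that $D'=D+\sum_{i,j}A_{ij}$ has simple normal crossings. Take $a$ so large that Lemma \ref{lem:hyp} applies to both $D$ and $D'$.

For $\ell\ge2$, let $Y$ be the root stack of $(X,D')$ of order $\ell$ along the $D_i$ and $k\ell$ along the $A_{ij}$. Let $\cQ'$ be its slicing. Consider the line bundles $L_i=\cO(D_i/\ell)$ and $M_{ij}=\cO(A_{ij}/k\ell)$ on $Y$. By \eqref{eq:twist}, tensoring with $M_{ij}\otimes L_i^{-1}$ preserves $Z$. By Remark \ref{rem:move} and Lemma \ref{lem:unique}, it therefore preserves $\cQ'$. The tautological sections of $M_{i0},\dots,M_{in}$ have no common zero. So Lemma \ref{lem:sections}(2) shows that tensoring with $L_i$ preserves $\cQ'(>\phi)$, and the same then holds for $M_{ij}$.

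Thus $\cQ'$ is monotone at every weight of every component of $D'$. Suppose that all $r_i$ divide $\ell$, and regard $X_r$ as a root stack of $(X,D')$ of order $1$ along the $A_{ij}$. By Proposition \ref{prop:descent}, $\cQ'$ restricts to $\cQ_r$. Since $\ell$ is arbitrary, the $\cQ_r$ are compatible with all pull-backs, and \eqref{eq:bayer} holds. The other assertions are proved as in Theorem \ref{thm:main}.
\end{proof}

For the converse we need a semistable object on $X$ to test against.

\begin{lemma}\label{lem:curve}
Let $\Gamma\subset X$ be an integral curve. For $a\gg0$ the sheaf $\cO_\Gamma$ is $\cP_a$-semistable of phase $\frac12+o(1)$.
\end{lemma}
\begin{proof}
The curve is cut out by sections of some $\cO(k)$. By Lemma \ref{lem:sections}(1), the stable factors of $\cO_\Gamma$ are supported on $\Gamma$. Let $G$ be a stable object supported on $\Gamma$, with phase in $(0,1]$, that is not a skyscraper sheaf. For all $x$ we have $\Hom(G,\cO_x[-j])=0$ for $j>0$, and $\Hom(\cO_x,G[j])=0$ for $j\le0$. The first vanishing shows that $G$ has no cohomology in positive degrees. Let $\mathcal H^p$ be its lowest non-zero cohomology sheaf. Its support has dimension at most one, so $\Ext^e(\cO_x,\mathcal H^p)\ne0$ for some $x$ and some $e\le1$. This group injects into $\Hom(\cO_x,G[p+e])$. Hence $p\ge0$ and $G$ is a sheaf.

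It follows that the HN filtration of $\cO_\Gamma$ is a filtration by subsheaves, with phases in $(0,1]$. Every proper quotient of $\cO_\Gamma$ lies in $\cP_a(1)$, so the filtration is trivial. Finally, $W_a(\cO_\Gamma)$ is $iaH\cdot\Gamma$ plus a real constant.
\end{proof}

\begin{theorem}\label{thm:nonnef}
Assume that $D_1$ is not nef. For $a\gg0$, no stability condition on $\Perf(X_\infty)$ with central charge $Z_a\circ\chpar$ is controlled by $\cP_a$.
\end{theorem}
\begin{proof}
Suppose that $(Z,\cQ)$ is one. Choose an integral curve $\Gamma$ with $D_1\cdot\Gamma<0$. The set $I=\{i:\Gamma\subset D_i\}$ contains $1$. Let $F=\pi^*\cO_\Gamma$. All its terms are $\cO_\Gamma$, and the maps between them are identities.

Call $V\subset\square$ \emph{admissible} if it is a union of cells of some level, is closed under increasing any coordinate, and is invariant under changing the coordinates outside $I$. For such $V$, let $F_V\subset F$ be the sum of the images of the maps $F\otimes\cO(-\alpha D)\to F$. Here $\alpha$ runs over the points of $V$ of that level with $\alpha_i=0$ for $i\notin I$. The terms of $F_V$ are $\cO_\Gamma$ on $V$ and $0$ elsewhere. By Lemmas \ref{lem:close} and \ref{lem:curve}, both $F_V$ and $F/F_V$ lie in the heart $\cQ(0,1]$. We have
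$$
Z(F_V)=\int_Vz(\alpha)\,d\alpha,\qquad z(\alpha)=z_0+\sum_i\alpha_i\,D_i\cdot\Gamma,\qquad\operatorname{Im}z_0=aH\cdot\Gamma .
$$

By Lemma \ref{lem:sections}(1), the HN factors of $F$ are supported over $\Gamma$. The phases of their terms are within $\frac15+o(1)$ of $\frac12$. So on each non-zero term, $\operatorname{Im}W_a$ is a positive integer multiple of $aH\cdot\Gamma$. It follows that for each $\alpha$ exactly one HN factor has a non-zero term. Let $G\to F$ be the first HN factor and put $U=\{\alpha\in\square:G_\alpha\ne0\}$. For $\alpha\in U$ the map $G_\alpha\to F_\alpha$ is an isomorphism, so $U$ is closed under increasing coordinates. For $i\notin I$, the maps between the terms of $G$ in direction $i$ are isomorphisms at the generic point of $\Gamma$. Hence $U$ is admissible, and $Z(G)=Z(F_U)$.

For all $\psi$ in an open interval just below the phase of $G$, the object $G$ maximizes $\operatorname{Im}(e^{-i\pi\psi}Z)$ among the subobjects of $F$ in $\cQ(0,1]$. Suppose that the slices $U\cap\{\alpha_1=s\}$ jump at some $t\in(0,1)$, from $U_-$ to $U_+\supsetneq U_-$. Moving this jump by a small rational amount, in either direction, gives another admissible set. By maximality,
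$$
\operatorname{Im}\Big(e^{-i\pi\psi}\int_{U_+\setminus U_-}z(t,\beta)\,d\beta\Big)=0
$$
for all $\psi$ in the interval. This is impossible, since the integral has positive imaginary part.

Therefore $U=[0,1)\times U'$. For $V=[\frac12,1)\times U'$ we find
$$
Z(F_V)=\tfrac12Z(G)+\tfrac18\operatorname{vol}(U')\,D_1\cdot\Gamma .
$$
So the subobject $F_V$ of $F$ has larger phase than $G$, a contradiction.
\end{proof}

\section{Beyond smooth pairs}

In this section $X$ is any projective scheme, and $(\cL_i,s_i)$, $1\le i\le N$, are line bundles with sections. The sections may be zero divisors. These data define a log structure, whose root stacks are
$$
X_r=X\times_{[\mathbb A^1/\bG_m]^N}[\mathbb A^1/\bG_m]^N,
$$
the fiber product being taken along the $r$-th power map \cite{BV}. An example is the special fiber of a simple normal crossings degeneration, with the line bundles and sections given by its components.

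Since $X_r$ may be singular, we work with coherent rather than perfect complexes. Let $\Db(X_\infty)$ be the union of the categories $\Db(X_r)$ under flat pull-back. Terms are defined as before. For an ample line bundle $\cO_X(1)$ we put
$$
p_E(k)=\int_\square\chi(E_\alpha(k))\,d\alpha .
$$
Up to indexing conventions, this is the parabolic Hilbert polynomial of \cite{MY}.

\begin{theorem}\label{thm:singular}
Let $b\in\bR$. For $a\gg0$ there is a stability condition on $\Db(X_\infty)$ with central charge $Z(E)=-p_E(-b-ia)$. It restricts to each $\Db(X_r)$. Its semistable objects satisfy $\|p_E\|\le C|Z(E)|$ for a constant $C$, and zero-dimensional sheaves are semistable of phase $1$.
\end{theorem}
\begin{proof}
Write each $\cL_i$ as a difference of very ample line bundles. This embeds $X$ in a product $T_0$ of projective spaces to which all $\cL_i$ extend. Let $T$ be the fiber product over $T_0$ of the projective completions of these extensions. Their zero sections give a simple normal crossings divisor $D^T=\sum D^T_i$. The $s_i$ define an embedding $X\subset T$ under which $\cO(D^T_i)$, with its section, restricts to $(\cL_i,s_i)$. Hence $X_r=X\times_TT_r$. After multiplying $T$ by one more projective space, we may assume that a power of $\cO_X(1)$ extends to a very ample line bundle $\cO_T(H)$. After rescaling $a$ and $b$, we may assume that this power is the first.

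Apply Theorem \ref{thm:main} to $(T,D^T)$ with $\gamma=e^{-bH}\td(T)$. Choose a finite locally free resolution $\cdots\to V_1\to\cO_T$ of $\cO_X$. By flatness, its pull-back resolves $\cO_{X_r}$ on $T_r$. By Proposition \ref{prop:volume} and Remark \ref{rem:move}, for $a\gg0$ the bundles $\pi^*V_p$ move the phases of $\cQ_r$ by at most $9\eps$, for all $r$ at once. By Lemma \ref{lem:restrict}, $\cQ_r$ restricts to $X_r$. These restrictions are compatible with pull-back, by flat base change. The Riemann--Roch theorem on $T$ identifies the central charge, and the remaining properties are inherited from $T$.
\end{proof}

\section{Moduli spaces and Donaldson--Thomas invariants}

We return to a smooth pair $(X,D)$, and let $(Z,\cQ)$ be given by Theorem \ref{thm:main} or Theorem \ref{thm:semiample}.

\subsection{Moduli of semistable parabolic complexes}
We use the following result of Halpern-Leistner and Robotis \cite[Theorem 2.35]{HLR}. Consider a numerical stability condition with the support property on a smooth, proper and idempotent complete dg category over $\bC$. Assume that for every object $G$ there is a constant $C_G$ with
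\begin{equation}\label{eq:masshom}
\dim\Hom(G,E)\le C_G|Z(E)|\qquad\text{for all semistable }E.
\end{equation}
Then the semistable objects of given class and phase form an open substack of finite type of the moduli stack of objects \cite{ToVa}, and this substack has a proper good moduli space. The categories $\Perf(X_r)$ are smooth and proper \cite{BLS}.

A type $v$ \emph{has level $r$} if it is constant on the cells of level $r$. Let $\fM_r(v,\phi)$ be the stack of objects of $\cQ_r(\phi)$ of type $v$.

\begin{theorem}\label{thm:moduli}
Let $v$ be a type of level $r$.
\begin{enumerate}
\item The stability condition $(Z,\cQ_r)$ satisfies \eqref{eq:masshom}, and has the support property for the full numerical Grothendieck group of $X_r$. The stack $\fM_r(v,\phi)$ is algebraic of finite type and has a proper good moduli space.
\item If $\phi$ is generic and $r\mid r'$, then $g^*\colon\fM_r(v,\phi)\to\fM_{r'}(v,\phi)$ is an isomorphism.
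\end{enumerate}
\end{theorem}
\begin{proof}
(1) The objects $G$ for which \eqref{eq:masshom} holds form a thick subcategory. For $G=\pi^*\cO(j)\otimes\cO(-\alpha D)$ with $\alpha\in\Lambda_r\cap\square$, we have $\Hom(G,E)=\Hom(\cO(j),E_\alpha)$. By the mass--Hom bound on $X$, its dimension is bounded by a multiple of $\mu(E_\alpha)$. By \eqref{eq:support} it is thus bounded by a multiple of $|Z(E)|$. These objects generate $\Perf(X_r)$, so \eqref{eq:masshom} holds for all $G$.

The full support property follows as in \cite{Ch}. If $E$ is semistable of phase in $(0,1]$, then by Serre duality $\Hom(G,E[j])$ vanishes outside a range of $j$ that depends only on $G$. So $|\chi(G,E)|$ is bounded by a multiple of $|Z(E)|$. In particular, semistable objects of type $v$ have finitely many numerical classes. The numerical class determines the type, and we conclude by \cite{HLR}.

(2) Let $E\in\cQ_{r'}(\phi)$ have type $v$. Let $t\in(0,1)$ lie in $\frac1{r'_i}\bZ\setminus\frac1{r_i}\bZ$. We have seen that $\cQ_{r'}$ is monotone at $(i,t)$, for either central charge. So $\gr^i_t(E)\in\cQ[\phi,\phi+1]$ by Lemma \ref{lem:jump}. Since $v$ has level $r$, the terms of $\gr^i_t(E)$ are numerically trivial, and $Z(\gr^i_t(E))=0$. Hence all its HN factors have phase $\phi$ or $\phi+1$. They lie in $\cS^i_t$, so they have rank zero. As $\phi$ is generic, $\gr^i_t(E)=0$.

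The functors $\gr^i_t$ commute with base change, so they also vanish on families of such objects. Every family therefore comes from level $r$, and does so uniquely because $g^*$ is fully faithful.
\end{proof}

\begin{remark}\label{rem:generic}
Let $\gamma=e^{-bH}\gamma'$ with $\gamma'$ rational, and let $a,b$ be algebraically independent over $\bQ$. Then $Z(E)=q_E(b+ia)$, where $q_E\in\bQ[z]$ has degree at most $n$. The coefficient of $z^n$ is a fixed non-zero multiple of $\rk E$. Suppose that $E$ and $F$ are semistable of the same phase. Then $q_F/q_E$ is real at $b+ia$. By algebraic independence it is real wherever it is defined on $\bC$, so it is constant. Thus $\rk F=(Z(F)/Z(E))\rk E$. It follows that the phase of every semistable object of non-zero rank is generic, and that semistable objects of rank $\pm1$ are stable.
\end{remark}

\subsection{Virtual classes}
From now on $Z=Z_a\circ\chpar$, and we assume:
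\begin{itemize}
\item[($\star$)] $D\ne0$, every $D_i$ is semiample, and $\omega_X(D)^{-1}$ is globally generated.
\end{itemize}
We take $a$ so large that Theorem \ref{thm:semiample} applies and $\omega_X(D)^{\pm1}$ move the phases of $\cP_a$ by at most $\eps$.

\begin{proposition}\label{prop:ext}
If $\phi$ is generic and $E,E'\in\cQ(\phi)$, then $\Ext^j(E,E')=0$ for $j\ge n$.
\end{proposition}
\begin{proof}
We work at a level $r$ with all $r_i\ge2$. The category $\cQ_r(\phi)$ has finite length, so we may assume that $E$ is stable at this level. By Serre duality it suffices to show that $E\otimes\omega_{X_r}\in\cQ(<\phi)$, where
$$
\omega_{X_r}=\pi^*\omega_X(D)\otimes L_1^{-1}\otimes\dots\otimes L_N^{-1}.
$$
By \eqref{eq:bayer} and Lemma \ref{lem:sections}(2), tensoring with any one of these factors preserves all the categories $\cQ(\le\psi)$. So it suffices to show that $E\otimes L_1^{-1}$, which lies in $\cQ(\le\phi)$, lies in $\cQ(<\phi)$.

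If it does not, there is a non-zero map $G\to E\otimes L_1^{-1}$ with $G$ stable of phase $\phi$. By Lemma \ref{lem:jump}, the objects $\gr^1_t(E)[-1]$ lie in $\cQ(\le\phi)$. Their HN factors have rank zero, so they lie in $\cQ(<\phi)$. By \eqref{eq:gr}, the composite $G\to E\otimes L_1^{-1}\to E$ is non-zero, hence an isomorphism. But the second map vanishes on $\fD_1$. So $E|_{\fD_1}=0$ and $\rk E=0$, which contradicts genericity.
\end{proof}

The derived moduli stack of objects has tangent complex $R\Hom(E,E)[1]$ at $E$ \cite{ToVa}. So for generic $\phi$ the stack $\fM_r(v,\phi)$ is smooth if $n\le2$, and has a quasi-smooth derived enhancement if $n=3$.

\begin{corollary}\label{cor:dt}
Let $n=3$, let $v$ have level $r$, and let $\phi$ be generic. Assume that all objects of $\fM_r(v,\phi)$ are stable. Then the good moduli space $M(v,\phi)$ is a proper algebraic space with a perfect obstruction theory, whose tangent and obstruction spaces at $E$ are $\Ext^1(E,E)$ and $\Ext^2(E,E)$. Its virtual class $[M(v,\phi)]^{\mathrm{vir}}$ has dimension $1-\chi(E,E)$ near $E$, and does not depend on $r$.
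\end{corollary}
\begin{proof}
The stack is a $\bG_m$-gerbe over $M(v,\phi)$. The quotient of its derived enhancement by the action of $B\bG_m$ is a derived enhancement of $M(v,\phi)$, with tangent complex $(\tau_{\ge1}R\Hom(E,E))[1]$. By Proposition \ref{prop:ext} this has amplitude $[0,1]$, so we obtain a virtual class \cite{BF}. Since $g^*$ is fully faithful, the isomorphisms of Theorem \ref{thm:moduli}(2) are also isomorphisms of derived stacks.
\end{proof}

The \emph{parabolic DT invariants} of $(X,D)$ are the integrals of tautological classes against $[M(v,\phi)]^{\mathrm{vir}}$.

\subsection{Deformation invariance}
Let $(\cX,\cD)$ be a projective simple normal crossings pair of dimension four, and $f\colon\cX\to\overline S$ a morphism onto a smooth projective curve. Let $S\subset\overline S$ be an open subset over which $\cX$ and its strata are smooth. Assume that the fibers $(X_s,D_s)$, $s\in S$, are connected and satisfy ($\star$), with all $|kD_{s,i}|$ base point free for one integer $k$. By resolution of singularities, every projective family of such pairs over a smooth curve arises in this way. We take $H$ and $\gamma$ on $\cX$, and restrict them to the fibers.

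\begin{proposition}\label{prop:def}
For $a\gg0$ the preceding constructions apply to all $(X_s,D_s)$, $s\in S$, at once. Fix a type $v$ of level $r$ on $\cX$, and a phase $\phi$ that is generic on every $X_s$. Let $M_s$ be the moduli space of semistable objects of phase $\phi$ on $X_{s,r}$ whose push-forward to $\cX_r$ has type $v$. Assume that all these objects are stable. Then the $M_s$ are the fibers of a proper algebraic space $M\to S$, and the classes $[M_s]^{\mathrm{vir}}$ are the Gysin pull-backs of a single class on $M$.
\end{proposition}
\begin{proof}
\textbf{Uniformity.} The line bundles $\cO(\pm X_s)$ form a bounded family. So for $a\gg0$ they all move phases by at most $\eps$, and the slicing $\cP_a$ of $\cX$ restricts to every $X_s$. The line bundles on $X_s$ whose effect on phases we had to bound are restricted from a fixed finite set of line bundles on $\cX$. Since $X_s$ has trivial normal bundle, the charges $Z_\alpha$ commute with push-forward to $\cX$. This includes those of the auxiliary divisor in Theorem \ref{thm:semiample}, which involve only the classes of $H$, $\gamma$ and the $\cD_i$. Thus (H1) and the phase condition in (H2) are inherited from $\cX$. So is the mass--Hom bound for the generators $\cO(j)$. As in Theorem \ref{thm:moduli}(1), it implies the inequality in (H2). This proves the first claim.

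By Lemma \ref{lem:restrict}, the stability condition that Proposition \ref{prop:finite} gives on $\cX_r$ restricts to each $X_{s,r}$. By uniqueness, the restriction is the stability condition of the fiber.

\textbf{Properness.} Let $\fM^\cX$ be the stack of semistable objects of type $v$ and phase $\phi$ on $\cX_r$. It has a proper good moduli space, since the proof of Theorem \ref{thm:moduli}(1) involves only one level and does not use semiampleness. Let $\fM\to S$ be the stack of perfect complexes on the fibers $X_{s,r}$ whose push-forward lies in $\fM^\cX$. It is open in the relative moduli stack of objects. We claim that $\fM\to\fM^\cX\times S$ is a closed embedding.

Let $T=\Spec A$ be of finite type, and consider a $T$-point $(\cE,s)$ of the target. The substack $\cX_r\times_{\overline S}T\subset\cX_r\times T$ is the zero locus of a section $u$ of a line bundle $\cL$. If $\cE$ is a push-forward from this substack, then $u\colon\cE\to\cE\otimes\cL$ vanishes. By Remark \ref{rem:move}, the fibers of the perfect $A$-complex $R\Hom(\cE,\cE\otimes\cL)$ have no negative cohomology. Hence the vanishing of this map defines a closed subscheme of $T$.

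Replace $T$ by this subscheme. Then $\cE$ is supported on $\cX_r\times_{\overline S}T$, so locally on $T$ we may replace $\overline S$ by an affine open subset $\Spec R\subset S$. To write $\cE$ as a push-forward is then to give it an $A$-module structure over $R\otimes A$. This is a map of $E_1$-algebras $A\to R\Hom(\cE,\cE)$ over $R\otimes A$. The target has no negative cohomology, so the space of such maps is the set of ordinary $R\otimes A$-algebra maps $A\to\Hom(\cE,\cE)$. It has exactly one element, because $u$ acts as zero. The resulting complex is perfect, since its push-forward is perfect and $f$ is smooth over $S$. This proves the claim.

Therefore $\fM$ has a good moduli space $M$ that is proper over $S$. By Proposition \ref{prop:ext}, the construction of Corollary \ref{cor:dt} gives a perfect obstruction theory for $M\to S$ that restricts to the given one on each fiber. The last assertion is the compatibility of virtual classes with base change \cite[Proposition 7.2]{BF}.
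\end{proof}

\end{document}
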